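# A direct proof of the Garbagnati–Penegini theorem on product-quotient K3 surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Garbagnati and Penegini showed that a K3 surface with a non-symplectic automorphism of odd prime order $p$ fixing enough curves is birational to a cyclic quotient of $C\times D_p$, where $D_p$ is the curve $v^2=\xi^p-1$. Their proof uses a computer enumeration, a case-by-case construction of minimal models, and a dimension count in moduli spaces. We give a short direct proof by changes of variables in a Weierstrass equation. It applies to every surface, including the special members of each family. We also determine exactly when a prescribed automorphism can be realized with $C$ connected.

## 1. Introduction

We work over $\mathbb C$. Let $p$ be an odd prime and $\zeta$ a primitive $p$-th root of unity. Let $D_p$ be the smooth projective curve $v^2=\xi^p-1$, with automorphisms
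$$\delta_p(\xi,v)=(\zeta\xi,v),\qquad \tau_p(\xi,v)=(\zeta\xi,-v).$$

Let $\sigma$ be a non-symplectic automorphism of order $p$ of a K3 surface $S$. Then $S$ is projective and $p\le 19$ [N1]. Write $N$ for the number of curves fixed pointwise by $\sigma$. Our hypothesis is

> **(H)** $N\ge2$ if $p=3$, and $N\ge1$ if $p=5,7,11$. There is no condition if $p\ge13$.

Call $(S,\sigma)$ a *Kummer pair* if $p=3$, $S$ is the Kummer surface of $E\times D_3$ for an elliptic curve $E$, and $\langle\sigma\rangle$ is induced by $\langle\mathrm{id}\times\delta_3\rangle$.

**Theorem.** *Let $(S,\sigma)$ satisfy (H).*

**(a)** *There is a connected smooth projective curve $C$ of positive genus, with an automorphism $g$ of order $2p$, such that $S$ is the minimal model of a resolution of $(C\times D_p)/\langle g\times\tau_p\rangle$. The map $\mathrm{id}\times\delta_p$ induces on $S$ a non-symplectic automorphism of order $p$ satisfying (H).*

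**(b)** *If $(S,\sigma)$ is not a Kummer pair, one can arrange, for a suitable choice of $\zeta$, that this automorphism is $\sigma$.*

**(c)** *For a Kummer pair, $\sigma$ is induced in this way with $C$ a disjoint union of three elliptic curves and $g$ of order $6$, but not with any connected $C$.*

The choice of $\zeta$ only selects a generator of $\langle\sigma\rangle$, and it is unavoidable. The eigenvalues of $\delta_p$ on $H^{1,0}(D_p)$ are $\zeta,\dots,\zeta^{(p-1)/2}$, so for fixed $\zeta$ at most one of $\sigma,\sigma^{-1}$ can be induced.

### Previous results

The product-quotient description, with the automorphism induced by $\mathrm{id}\times\delta_p$, is Theorem 1.1 of Garbagnati and Penegini [GP]. Theirs is the only proof I know. They enumerate cyclic covers of the line with MAGMA. For each resulting family they resolve the quotient, find and contract the $(-1)$-curves, and compute the fixed locus. They then compare dimensions with the irreducible moduli spaces classified by Artebani–Sarti [AS] and Artebani–Sarti–Taki [AST].

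For $p=3$, an equation $y^2=x^3+f(t)$ is obtained in [AS, Proposition 4.2] when $\sigma$ acts trivially on the Néron–Severi group. For $p\ge5$, [AST] gives projective models of general members.

### What is new

The proof below uses no computer, resolution graphs, classification of fixed loci, Torelli theorem or moduli spaces. No result of [GP], [AS] or [AST] is assumed. The main observation is that, for $p\geq5$, an invariant Weierstrass equation has so few terms that it can be solved for the $p$-th power of the base coordinate.

Part (c) is also new. It shows that the last sentence of [GP, Theorem 1.1], if read as a statement about a prescribed $\sigma$ and a connected curve, has exactly one family of exceptions. A dimension count does not detect this family. By (a), the statement about the surface $S$ has no exceptions.

Several ideas are borrowed.

- Substitution (2) appears in [GP, §7], and for $p=3$ in [vG].
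- Formulas (3)–(5) are forms of the fixed-point relations used in [AS, AST], following Kharlamov and Nikulin.
- Using a root lattice to find the fibration for $p=3$ follows [AS].
- For K3 surfaces viewed as base changes of rational elliptic surfaces, and for pencils of rational curves on the latter, see [OZ, GS, Me].

### Tools

We use the basic theory of K3 surfaces and elliptic surfaces [H, Mi], the topological and holomorphic Lefschetz formulas [AtS], and two general facts about lattices. Here $U$ is the hyperbolic plane, and root lattices are negative definite.

**(L1)** An even indefinite lattice of rank $r$ whose discriminant group has at most $r-3$ generators has $U$ as an orthogonal summand [N2, Corollary 1.13.5].

**(L2)** An even lattice of signature $(1,r-1)$, with $r>2$ and discriminant group $(\mathbb Z/3)^a$, is determined by $r$ and $a$ [RS].

## 2. Reduction to a quadratic polynomial

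Put $K=\mathbb C(S)^\sigma$. Call $s\in K^*$ a *radicand* if $\mathbb C(S)=K(s^{1/p})$. A radicand remains one when it is multiplied by a $p$-th power in $K^*$ or raised to a power prime to $p$.

Call $(S,\sigma)$ *quadratic* if $K=\mathbb C(t,z)$ for some $t,z$, and some radicand is an irreducible polynomial of degree two in $\mathbb C(t)[z]$.

**Lemma 1.** *Parts (a) and (b) hold for every quadratic pair that satisfies (H) and is not a Kummer pair.*

*Proof.* After completing the square, the radicand is $\gamma(z^2+d)$, where $\gamma,d\in\mathbb C(t)$ and $d$ is not a square. Choose $x\in\mathbb C(S)$ with $x^p=\gamma^{p+1}(z^2+d)$. Put $y=\gamma^{(p+1)/2}z$ and $f=\gamma^{p+1}d$. Then $S$ is birational to
$$y^2=x^p-f(t),\qquad \sigma(t,x,y)=(t,\zeta x,y), \tag{1}$$
for some $\zeta$, and $f$ is not a square.

Let $C$ be the smooth projective model of $w^{2p}=f(t)$. The automorphism $g(t,w)=(t,-\zeta^{(p-1)/2}w)$ has order $2p$. The formulas
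$$x=\xi w^2,\qquad y=vw^p \tag{2}$$
define a rational map from $C\times D_p$ to the surface (1). Its general fibre consists of the $2p$ choices of $w$, and is one orbit of $g\times\tau_p$. Thus $S$ is birational to the quotient, and $\mathrm{id}\times\delta_p$ induces $\sigma$. Being a K3 surface, $S$ is the minimal model, and $C$ has no rational component.

Since $f$ is not a square, $C$ is connected unless $f=h^p$ with $h\in\mathbb C(t)$. In that case $C$ consists of $p$ copies of the curve $E:w^2=h$, permuted cyclically by $g$. Then $S$ is birational to the quotient of $E\times D_p$ by $(w,v)\mapsto(-w,-v)$. This involution fixes every holomorphic $2$-form, and the quotient has only nodes. Hence
$$1=p_g(S)=\operatorname{genus}(E)\cdot\frac{p-1}{2}.$$
So $p=3$, $E$ is elliptic, and $(S,\sigma)$ is a Kummer pair. ∎

The next lemma changes coordinates when a quadratic radicand is reducible.

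**Lemma 2.** *Suppose $K=\mathbb C(z,v)$ has the radicand $(v^2-1)/(qk)$, where $q,k\in\mathbb C[z]$ are coprime and $\deg q=2$. If $\deg k\le2$, or if $\deg k=p=3$, then $(S,\sigma)$ is quadratic.*

*Proof.* Write $k=q\ell+\rho$ with $\deg\rho\le1$, and define $t$ by
$$\frac{v+1}{v-1}=\frac{q(\ell+t)}{k}.$$
Then $K=\mathbb C(t,z)$, and
$$\frac{v^2-1}{qk}=\frac{4(\ell+t)}{Q^2},\qquad\text{where } Q=tq-\rho.$$
Since $q$ and $\rho$ are coprime, $Q$ is an irreducible quadratic in $\mathbb C(t)[z]$ by Gauss's lemma. Raising the radicand to the power $(p-1)/2$ and multiplying by $Q^p$ shows that $(\ell+t)^{(p-1)/2}Q$ is a radicand.

If $\ell$ is constant, we are done. Otherwise $\deg\ell=1$ and $p=3$. Put $z'=1/(\ell+t)$. The radicand $z'^3(\ell+t)Q=z'^2Q$ is then an irreducible quadratic in $\mathbb C(t)[z']$. ∎

## 3. An invariant elliptic fibration

Assume (H) from now on. The lattice $L=H^2(S,\mathbb Z)^\sigma$ is orthogonal to the holomorphic $2$-form $\omega$ and contains an ample class. So it lies in $\mathrm{NS}(S)$ and has signature $(1,r-1)$, where $r=22-m(p-1)$ for some $m\ge1$.

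The fixed locus $Z$ is a disjoint union of $n$ points and $N$ smooth curves. Let $\alpha\le N$ be the sum of $1-\operatorname{genus}$ over these curves. The topological Lefschetz formula gives
$$n+2\alpha=2+r-m=24-mp. \tag{3}$$

Put $\theta=\pi/p$, and take the generator of $\langle\sigma\rangle$ that multiplies $\omega$ by $\mu=e^{2i\theta}$. At an isolated fixed point $P$ its eigenvalues are $\mu^{j+1}$ and $\mu^{-j}$, with $1\le j=j(P)\le p-2$. The holomorphic Lefschetz formula reads
$$1+\mu^{-1}=\sum_P\frac1{(1-\mu^{j+1})(1-\mu^{-j})}+\alpha\frac{1+\mu}{(1-\mu)^2}.$$
Multiplying by $4e^{i\theta}\sin\theta\sin2\theta$ gives
$$\sum_P\frac{\sin\theta\,\sin2\theta}{\sin j\theta\,\sin(j+1)\theta}=4\cos^2\theta\,(\alpha+4\sin^2\theta). \tag{4}$$
Each term on the left lies in $(0,1]$. The formula also shows that $Z\ne\emptyset$.

Finally, $L^*/L\cong(\mathbb Z/p)^a$ for some $a$, and
$$n+2N=r-a+2. \tag{5}$$
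To see this, put $G=\langle\sigma\rangle$. The norm $1+\sigma+\dots+\sigma^{p-1}$ on $H^2(S,\mathbb Z)$ is $p$ times the orthogonal projection to $L\otimes\mathbb Q$. By unimodularity its image is $pL^*$. Hence $pL^*\subset L$, and $H^4(G,H^2(S,\mathbb Z))=L/pL^*$ has order $p^{r-a}$.

The spectral sequence $H^i(G,H^j(S,\mathbb Z))\Rightarrow H_G^{i+j}(S,\mathbb Z)$ has only the rows $j=0,2,4$. No differential enters row $0$, because there is a fixed point. None leaves row $4$, because that point has an equivariant fundamental class. So $H^6_G(S,\mathbb Z)$ has order $p^{r-a+2}$. Since $H^i_G(S,Z)=H^i(S/G,Z)=0$ for $i>4$, this group is also $H^6(Z\times BG,\mathbb Z)$, of order $p^{n+2N}$. This proves (5).

**Lemma 3.** *Either $p=5$ and $\sigma$ fixes a curve of genus $2$, or $L\cong U\oplus W$ for some lattice $W$. If $p=3$, one can take $W$ to be a sum of copies of $A_2,E_6,E_8$, of total rank $2\alpha+6$.*

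*Proof.* Let $p\ge5$. If $n+2N\ge5$, apply (5) and (L1). Suppose $n+2N\le4$. Then $p\le11$, since $p\ge13$ gives $m=1$ and $n+2N\ge24-p\ge5$. Hence $N\ge1$.

As $4\sin^2\theta$ is not an integer, (4) gives $n\ge1$. Thus $N=1$ and $n\in\{1,2\}$. Since $4\cos^2\theta>2$, formula (4) now gives
$$0<\alpha+4\sin^2\theta<1.$$
For $p=5$ this means $\alpha=-1$, so the fixed curve has genus $2$. For $p=7,11$ it means $\alpha=0$. Then (3) forces $p=11$ and $m=n=r=2$, and (5) gives $a=0$. So $L\cong U$.

Let $p=3$. Formula (4) says $n=\alpha+3$. Combining it with (3) and (5) gives
$$r-2=2\alpha+6=2a+4(N-2).$$
If $r=2$, then $a=0$ and $L\cong U$. Otherwise write $N-2=2i+j$ with $i\geq0$ and $j\in\{0,1\}$. We have $a\ge j$, because $a=0$ implies $8\mid r-2$. By (L2),
$$L\cong U\oplus E_8^{\,i}\oplus E_6^{\,j}\oplus A_2^{\,a-j}.\qquad∎$$

**Lemma 4.** *If $L\cong U\oplus W$, then $S$ has a $\sigma$-invariant elliptic fibration, with fibre class $F$ and a $\sigma$-invariant section $O$, such that $L\cap\langle F,O\rangle^\perp\cong W$.*

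*Proof.* Fix an ample class $M\in L$. Consider all isometries $L\cong U\oplus W$ for which the standard isotropic basis $F,F'$ of $U$ has $F\cdot M>0$. Choose one with $F\cdot M$ minimal.

Suppose $F\cdot\Gamma<0$ for a $(-2)$-curve $\Gamma$. Let $D$ be the sum of the distinct curves in its orbit, so that $F\cdot D<0$. If two of these curves meet, then each meets at least two others, since $p$ is odd. This gives $D^2\ge0$, and then $F\cdot D\geq0$ by the Hodge index theorem, a contradiction.

So the curves in the orbit are disjoint. The product of their reflections commutes with $\sigma$, and therefore preserves $L$. It preserves the positive cone and sends $F$ to $F+(F\cdot\Gamma)D$. This contradicts minimality.

Thus $F$ is nef, primitive and isotropic, so it is the fibre class of a genus-one fibration. The invariant class $F'$ has degree one on the generic fibre, where it is represented by a unique rational point. This point gives an invariant section $O$. Finally, $L\cap\langle F,O\rangle^\perp\cong(L\cap F^\perp)/\mathbb ZF\cong W$. ∎

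## 4. Solving the equation

**Proposition 5.** *Every pair satisfying (H) is quadratic.*

*Proof.* Suppose first that $p=5$ and $\sigma$ fixes a curve of genus $2$. Its linear system presents $S$ birationally as a double plane $z^2=\Phi(x,t)$ with $\deg\Phi\le6$. The induced action on the plane is nontrivial, because $p$ is odd, and it fixes a line pointwise. So we may assume that it multiplies $x$ by a primitive fifth root of unity and fixes $t$.

The fixed curve is $z^2=b(t):=\Phi(0,t)$, so $b$ is not a square. Invariance of the branch curve forces $\Phi=x^5\ell(t)+b(t)$, and $z$ is invariant because $p$ is odd. Also $\ell\ne0$, since $S$ is not ruled. Hence $K=\mathbb C(t,z)$, and the radicand $x^5=(z^2-b)/\ell$ is as required.

In all other cases, Lemmas 3 and 4 give a minimal Weierstrass equation
$$y^2=x^3+A(u)x+B(u),\qquad \deg A\le8,\quad\deg B\le12.$$
Choose the base coordinate $u$ so that $\sigma$ acts on it by a scalar. Since $\sigma$ preserves the zero section,
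$$\sigma(x,y,u)=(\lambda^2x,\lambda^3y,\eta u),\qquad \lambda^p=\eta^p=1.$$
If $\eta=1$, the generic fibre has an automorphism of order $p$ fixing the origin. Then $p=3$ and $A=0$.

### The primes $p\ge5$

Here $\eta\ne1$. Write $\sigma^*\omega=\eta^c\omega$. Exchanging $0$ and $\infty$ on the base changes the sign of $c$ modulo $p$, so we may assume $1\le c\le(p-1)/2$. Since $\omega=dx\wedge du/y$, we have $\lambda=\eta^{1-c}$. Therefore $K$ is generated by
$$X=u^{2(c-1)}x,\qquad Y=u^{3(c-1)}y,\qquad s=u^p,$$
and $s$ is a radicand. The equation becomes
$$Y^2=X^3+\Big(\sum a_is^i\Big)X+\sum b_js^j,$$
where the two sums equal $u^{4(c-1)}A$ and $u^{6(c-1)}B$.

Call $i/4$ a *slope* if $a_i\ne0$, and call $j/6$ a slope if $b_j\ne0$. The degree bounds on $A$ and $B$ say that
$$\text{every slope lies in }\Big[\frac{c-1}p,\frac{c+1}p\Big]\subset\Big[0,\frac35\Big]. \tag{6}$$
In particular $i\le2$ and $j\le3$. Minimality at $u=0$ gives a slope below $c/p$, and minimality at $u=\infty$ gives one above $c/p$. So *at least two different slopes occur*.

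**Case 1: $(a_2,b_3)\ne(0,0)$.** The slope $1/2$ occurs. By (6), $c=(p-1)/2$, and every slope is at least $(p-3)/(2p)\ge1/5$. Thus $a_0=b_0=b_1=0$. With $t=X/s$ and $z=Y/s$ we obtain
$$s=\frac{z^2-a_1t-b_2}{t^3+a_2t+b_3},\qquad K=\mathbb C(t,z).$$
If $a_1\ne0$, this is an irreducible quadratic in $z$. If $a_1=0$, then $b_2\ne0$, because there are two slopes. The denominator is not a cube, so it has a simple linear factor $k$. Lemma 2 applies with $v=z/\sqrt{b_2}$.

**Case 2: $a_2=b_3=b_2=0$.** Since there are two slopes, $(a_1,b_1)\ne(0,0)$. Hence
$$s=\frac{Y^2-(X^3+a_0X+b_0)}{a_1X+b_1},\qquad K=\mathbb C(X,Y).$$
This is an irreducible quadratic in $Y$.

**Case 3: $a_2=b_3=0$ and $b_2\ne0$.** Rescale $s$ so that $b_2=1$. Put
$$\ell=\tfrac12(a_1X+b_1),\qquad h=X^3+a_0X+b_0-\ell^2.$$
The equation is $Y^2-(s+\ell)^2=h$. With $w=Y-s-\ell$ it becomes
$$2s=\frac hw-w-2\ell,\qquad K=\mathbb C(X,w). \tag{7}$$
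Write $h=qk$ with $k$ monic and linear, choosing a simple factor $k$ if there is one. Setting $t=w/k$ gives $K=\mathbb C(t,X)$ and
$$2ts=q-2t\ell-t^2k=:Q.$$
The polynomial $Q$ is monic of degree two in $X$. As a quadratic in $t$, its discriminant is $4(X^3+a_0X+b_0)$, which is not a square. By Gauss's lemma, $Q$ is irreducible in $\mathbb C[X,t]$, and hence in $\mathbb C(t)[X]$, unless $k$ divides both $q$ and $\ell$. Apart from that possibility we are done.

In the remaining situation, $h=k^3$ and $\ell=\varepsilon k$ with $\varepsilon\in\mathbb C$. Thus
$$X^3+a_0X+b_0=k^2(k+\varepsilon^2).$$
If $\varepsilon=0$, then $k=X$ and $1/3$ is the only slope, which is impossible. So $\varepsilon\ne0$ and $(a_0,b_0)\ne(0,0)$. The slopes $0$ and $1/3$ both occur, and (6) forces $p=5$. Now use the coordinates $z=k/w$ and $t=k^4/w^3$ on $K$, so that $k=t/z^3$ and $w=t/z^4$. Equation (7) gives the radicand
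$$2z^5s=t(t-z-2\varepsilon z^2),$$
an irreducible quadratic in $z$.

### The prime $p=3$

Take $W$ as in Lemma 3. We first show that $\eta=1$.

Suppose not. Then all fixed curves lie in fibres, so $\alpha\ge0$ and $\operatorname{rank}W\ge6$. For $b\in\mathbb P^1$, let $R_b$ be the root lattice spanned by the components of the fibre over $b$ that miss $O$. Every root of $\mathrm{NS}(S)$ orthogonal to $F$ and $O$ lies in some $R_b$, and an invariant one lies in $R_0$ or $R_\infty$. Since $W$ is generated by roots,
$$W\cong R_0^\sigma\oplus R_\infty^\sigma.$$

On each of $R_0,R_\infty$, the map $\sigma$ acts by a diagram automorphism. This is trivial except possibly for $D_4$, where the invariant lattice of a nontrivial action is $A_2$. So $W$ has at most two irreducible summands. As its rank is at least $6$, one summand is $E_6$ or $E_8$, and the corresponding fibre has type $IV^*$ or $II^*$. There $B$, viewed as a binary form of degree $12$, vanishes to order $4$ or $5$. But $B(\eta u)=\lambda^6B(u)=B(u)$, so $B\in\mathbb C[u^3]$. This is a contradiction.

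Hence $\eta=1$ and $A=0$. The field $K=\mathbb C(u,y)$ has the radicand $x^3=y^2-B(u)$. If $B$ is not a square, we are done.

Otherwise $B=h^2$, where $h$ is a binary sextic whose roots, by minimality, are at most double. Move one root to infinity, so that $\deg h\in\{4,5\}$. Write $h=qk$, where $q$ is a squared linear factor if $h$ has one, and any quadratic factor otherwise. Then $q$ and $k$ are coprime and $\deg k\le3$. With $v=y/h$ we have
$$(x/h)^3=\frac{v^2-1}{qk},$$
and Lemma 2 applies. ∎

Proposition 5 and Lemma 1 prove the theorem for all pairs other than Kummer pairs.

## 5. Kummer pairs

Let $(S,\sigma)$ be the Kummer pair of $E:w^2=h(t)=t^3+\beta t+\gamma$. The construction in Lemma 1 identifies it with $y^2=x^3-h^3$. It also gives the presentation in (c), with $C:w^6=h^3$ consisting of three copies of $E$.

**Lemma 6.** *In every equation of the form (1) for a Kummer pair, $f$ is a cube.*

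*Proof.* Removing sixth powers, we may take $f$ to be a binary form of degree $12$ with roots of multiplicity at most $5$. Multiplicities $1,\dots,5$ give fibres of types $II,IV,I_0^*,IV^*,II^*$.

Since $1+\sigma+\sigma^2=0$ on the Mordell–Weil group, the Shioda–Tate theorem shows that $L\otimes\mathbb Q$ is spanned by the zero section and invariant sums of fibre components. A fibre of type $I_0^*$ contributes $2$ to the rank, because $\sigma$ permutes three of its components.

Apply this first to $y^2=x^3-h^3$, which has four fibres of type $I_0^*$. We get $r=10$. Moreover, the non-symplectic involution $\iota:y\mapsto-y$ of this model preserves every fibre component, so it acts trivially on $L$. Note also that $\sigma$ fixes exactly two curves, the images of $E\times\operatorname{Fix}(\delta_3)$.

Now take any equation (1) for the pair. In a fibre of type $IV$, $IV^*$ or $II^*$, the map $\sigma$ preserves each component, since it has order three and preserves the zero section.

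Types $IV^*$ and $II^*$ cannot occur. Their trivalent component would be fixed pointwise, giving a third fixed curve besides the zero section and the locus $x=0$.

Type $IV$ cannot occur either. Its three components would have classes in $L$, so each would be preserved by $\iota$. At their common point, $d\iota$ would have three eigendirections and hence equal $\pm\mathrm{id}$. This contradicts $\iota^*\omega=-\omega$.

Thus $r=10$ forces four triple roots, and $f$ is a cube. ∎

**Proof of (c).** Suppose $\sigma$ were induced with $C$ connected and $g$ of order $6$. Since $S$ has no holomorphic $1$-forms, $C/\langle g\rangle\cong\mathbb P^1$. So $C$ has an equation $w^6=f(t)$, with $g^*w=-\zeta w$ and $f$ not a cube. Substitution (2) then gives an equation (1) contradicting Lemma 6. ∎

**Proof of (a) for Kummer pairs.** The function $s=v/w$ on $E\times D_3$ descends to $S$, and $S$ is birational to
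$$\xi^3=1+s^2h(t).$$
Over $\mathbb C(s)$ this is a smooth plane cubic. It has a rational point, given by $\xi=1$ and a root of $h$, so it is isomorphic to its Jacobian. By the classical formula for plane cubics [AKM], the Jacobian of $\xi^3=P(t)$, for $P$ of degree three, is $Y^2=X^3+16\operatorname{disc}P$. Hence $S$ is birational to
$$Y^2=X^3-16s^4\big(4\beta^3s^4+27(\gamma s^2+1)^2\big).$$

The automorphism $\sigma':X\mapsto\zeta X$ is non-symplectic of order three. It fixes the zero section and the locus $X=0$, so it satisfies (H). The last term of the equation has a zero of order four at $s=0$, so it is not a cube. By Lemma 6, $(S,\sigma')$ is not a Kummer pair. The case already proved, applied to $(S,\sigma')$, gives (a) for $S$. ∎
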